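# Linear systems with slow fluctuations: the optimal accuracy of the averaged equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average solution of a linear system whose coefficients fluctuate weakly but slowly. The noise is bounded, stationary and strongly mixing, and need not be Gaussian or Markovian. If slow modes are coupled with strength $\alpha$ to modes damped at rate $\gamma$, the small parameter is $\kappa\sim\alpha^2\tau/\gamma$, where $\tau$ is the correlation time. The Kubo number $\alpha\tau$ may be arbitrarily large. We prove that the average obeys a linear equation with constant coefficients. For exponential mixing the error is at most $\exp[-c\sqrt{(t/\tau)\ln(1/\kappa)}\,]$ between a short initial layer and times of order $\tau\kappa^{-2}\ln(1/\kappa)$. We find the corresponding law for every concave superpolynomial mixing rate, and show that no linear model of fixed dimension can improve it, apart from the constant $c$. The results are applied to a damped oscillator and to diffusion in a random flow.

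## I. Introduction

The description of a randomly driven system by a deterministic equation for its average rests on a separation of time scales. For the linear equation

$$\dot u=\{A_0+\alpha A_1(t)\}u \tag{1}$$

one usually separates the correlation time $\tau$ of the noise from the time $1/\alpha$. When the Kubo number $\alpha\tau$ is small, the methods of Kubo, Bourret, van Kampen and Terwiel [1–4] give formal series for a constant matrix that governs $\langle u\rangle$. For general mixing noise, the rigorous results known to us are limit theorems with errors that are at best powers of $\alpha$ [5–7]. Recently Agerskov and Nathan [8] proved that, for quantum systems coupled to Gaussian baths, an optimally truncated series leaves a residual exponentially small in the inverse Kubo number. Their proof depends on Wick's theorem.

Less is known when $\tau$ is long. Exact equations exist for special processes, such as telegraph and renewal noise [9–11]. Banik and Ray [12] sought an equation for general slow noise. They expanded in $\alpha/|\mu|$, where $\mu$ is an eigenvalue of $A_0$, and factorized the averages. This gave a constant matrix $A_0+O(\alpha^2/|\mu|)$ with an estimated error of order $(\alpha/|\mu|)^3$. The derivation is heuristic, and we shall see that a small $\alpha/|\mu|$ is not sufficient.

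The Bloch equations, which motivated [12], indicate what is needed. Without population relaxation they read

$$\dot x=-\alpha\xi(t)y_2,\qquad \dot y_1=-\gamma y_1-\nu y_2,\qquad \dot y_2=\nu y_1-\gamma y_2+\alpha\xi(t)x .$$

The polarization $y$ follows a slow field $\xi$, and the inversion $x$ relaxes at a fluctuating rate of order $\alpha^2/\gamma$. The change of $x$ in one correlation time is therefore of order $\kappa\sim\alpha^2\tau/\gamma$. This is small throughout the range $1/\alpha\ll\tau\ll\gamma/\alpha^2$, where the Kubo number is large.

We prove that for small $\kappa$ the average obeys a closed equation, and we determine its best possible accuracy. For exponentially mixing noise the worst-case error of the best closed equation lies between two expressions of the form

$$\exp\Big[-\mathrm{const}\,\sqrt{(t/\tau)\ln(1/\kappa)}\,\Big].$$

At times of order $\tau/\kappa$ and later this is smaller than every power of $\kappa$. To our knowledge both the upper and the lower bound are new, even in the classical case of small Kubo number.

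In Sec. II we derive the equation and bound its error (Theorem 1). In Sec. III we compare it with earlier work and prove that the bound is optimal (Theorem 2). Sec. IV gives two applications, and Sec. V concludes.

## II. A closed equation for weak and slow fluctuations

We split $u=(x,y)$ into slow components $x\in\mathbb C^m$ and fast components $y\in\mathbb C^d$, and write

$$\dot x=\{B_0+A_{11}(t)\}x+A_{12}(t)y,\qquad \dot y=A_{21}(t)x+A_{22}(t)y. \tag{2}$$

The matrix $B_0$ is constant. In Euclidean norms we assume

$$B_0^*=-B_0,\qquad \|A_{11}\|\le\alpha_1,\qquad \|A_{12}\|,\|A_{21}\|\le\alpha,\qquad \operatorname{Re}\,y^*A_{22}y\le-\gamma|y|^2. \tag{3}$$

For weak noise, Eq. (1) takes this form whenever the eigenvalues of $A_0$ with largest real part are semisimple. One subtracts that real part and chooses adapted coordinates. We allow $d=0$, with $\alpha=0$ and $\gamma=\infty$.

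The $A_{ij}(t)$ form a bounded, right-continuous, stationary process. Let $\mathcal F_{\le t}$ and $\mathcal F_{\ge t}$ be generated by its values before and after $t$. We assume that the strong mixing coefficient satisfies

$$a(r)=\sup_{\mathcal A\in\mathcal F_{\le0},\ \mathcal B\in\mathcal F_{\ge r}}|P(\mathcal A\cap\mathcal B)-P(\mathcal A)P(\mathcal B)|\le e^{-\varphi(r/\tau)},\qquad \gamma\tau\ge1. \tag{4}$$

Here $\varphi$ is continuous, increasing and concave, with $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(r)/\ln r\to\infty$. Exponential mixing is the case $\varphi(r)=r$. Mixing enters only through Ibragimov's inequality [13]: if $f$ is $\mathcal F_{\le0}$-measurable and $f'$ is $\mathcal F_{\ge r}$-measurable, then

$$|\langle ff'\rangle-\langle f\rangle\langle f'\rangle|\le4a(r)\|f\|_\infty\|f'\|_\infty \tag{5}$$

for real variables. For complex variables 4 is replaced by 16. We write $\|f\|_p=\langle|f|^p\rangle^{1/p}$.

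Put

$$\kappa=\tau(\alpha_1+2\alpha^2/\gamma),\qquad L=\ln(1/\kappa),\qquad \varepsilon=10^{-3}.$$

Define $\ell=\ell(t)$, the exponent $J(t)$, and two times $t_0$ and $T$ by

$$\ell\,\varphi(\ell)=Lt/\tau,\qquad J(t)=\varphi(\ell),\qquad t_0=\tau\varphi^{-1}(L),\qquad T=\frac{\varepsilon\tau}{\kappa}\,\varphi(\varepsilon L/\kappa). \tag{6}$$

In the proofs we set $\tau=1$. Constants $C$ depend only on $m$ and $\varphi$, and $\kappa$ is taken small in terms of these alone.

The function $J$ increases and $J(t)/t=L/\ell$ decreases, so $J$ is subadditive. Since $\ell(t_0)=t_0$ and $\ell(T)=\varepsilon L/\kappa$,

$$\kappa t\le\varepsilon J(t),\quad \kappa\ell\le\varepsilon L\quad(t\le T),\qquad\qquad L\le J(t)\le\ell\le t\quad(t\ge t_0). \tag{7}$$

Also $t_0=\kappa^{-o(1)}$, and $J(t)\ge\varphi(\sqrt t)$ for $t\ge1$. Hence $\int_0^\infty(1+t)e^{-cJ(t)}dt$ is bounded uniformly in $\kappa$ for each fixed $c>0$.

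*Elimination of the fast components.* We use the standard Riccati transformation [14]. Let $H_r(t)$, $t\ge r$, solve

$$\dot H=A_{21}+A_{22}H-H(B_0+A_{11}+A_{12}H),\qquad H(r)=0. \tag{8}$$

The propagator $\Psi$ of $A_{22}$ satisfies $\|\Psi(t,r)\|\le e^{-\gamma(t-r)}$. Put $h=2\alpha/\gamma\le2\sqrt\kappa$, so that $\alpha_1+\alpha h=\kappa$. As long as $\|H_r\|\le h$, variation of constants gives $\|H_r\|\le(\alpha+h\kappa)/\gamma\le3h/4$. Thus $\|H_r\|\le h$ for all times.

For $r'<r$ the difference $F=H_r-H_{r'}$ obeys

$$\dot F=(A_{22}-H_{r'}A_{12})F-F(B_0+A_{11}+A_{12}H_r),$$

so $\|F(t)\|\le he^{-(\gamma-2\kappa)(t-r)}\le he^{-(t-r)/2}$. As $r\to-\infty$, $H_r$ therefore converges to a stationary solution $H$ of the Riccati equation. Define

$$B=A_{11}+A_{12}H,\qquad H^{[r]}(t)=H_{t-r}(t),\qquad B^{[r]}=A_{11}+A_{12}H^{[r]}.$$

Below, $g$ denotes either $B$, with $G=\kappa$, or $H$, with $G=2\sqrt\kappa$. The matrix $g^{[r]}(t)$ depends only on the noise in $[t-r,t]$. With $g^{[\infty]}=g$,

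$$\|g^{[r]}\|\le G,\qquad \|g^{[r]}-g^{[r']}\|\le Ge^{-r/2}\qquad(r\le r'\le\infty). \tag{9}$$

Consider two entries of $B^{[r]}$ at times a distance $\sigma$ apart. Replacing the later one by the entry of $B^{[\min(r,\sigma/2)]}$ and using (5) and (9), we find

$$|\text{covariance}|\le C\kappa^2e^{-\varphi(\sigma)/4}. \tag{10}$$

In terms of $w=y-Hx$, Eq. (2) becomes

$$\dot x=(B_0+B)x+A_{12}w,\qquad \dot w=(A_{22}-HA_{12})w. \tag{11}$$

Consequently

$$|w(t)|\le2e^{-\gamma t/2}|u(0)|,\qquad |x(t)|\le2e^{\kappa t}|u(0)|. \tag{12}$$

*An exact equation with memory.* Let $U(t,r)$ be the propagator of $B_0+B(t)$. Write $Ef=\langle f\rangle$, $Q=1-E$ and $\tilde B=B-\langle B\rangle$. As in the projection method [4], let $W(t,r)$ be the propagator of

$$\dot z=B_0z+Q(Bz)$$

on random vectors of zero mean. Its norm on every $L^p$ is at most $e^{2\kappa(t-r)}$.

Take a bounded $\mathcal F_{\le0}$-measurable vector $f$, and put $\hat x(t)=U(t,0)f$ and $\bar x=\langle\hat x\rangle$. Then $z=Q\hat x$ satisfies $\dot z=B_0z+Q(Bz)+\tilde B\bar x$. Solving for $z$ and using stationarity gives

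$$\langle g(t)\hat x(t)\rangle=\langle g\rangle\bar x(t)+\langle g(t)W(t,0)Qf\rangle+\int_0^t\Sigma_g(s)\bar x(t-s)\,ds, \tag{13}$$

where $\Sigma_g(s)=\langle g(s)W(s,0)\tilde B(0)\rangle$.

*Decay of the memory.* The central estimate is

$$|\langle g(s)W(s,0)Qf\rangle|\le G\chi(s)\|f\|_2,\qquad \chi(s)=\begin{cases}2,&s<t_0,\\ e^{-J(s)/25},&t_0\le s\le T.\end{cases} \tag{14}$$

For $s<t_0$ it follows from the bound on $W$. Fix $s\in[t_0,T]$, and write $J=J(s)$, $\ell=\ell(s)$ and $z=Qf$. Divide $[0,s]$ into $n=\lfloor J/L\rfloor$ blocks of length $\lambda=s/n$, with end points $s_j=j\lambda$. Then $n\ge J/(2L)$ and $\ell\le\lambda\le2\ell$.

We first replace $B$ and $g$ by $B^{[\ell/2]}$ and $g^{[\ell/2]}$. By Duhamel's formula, (7) and (9), this changes the left side of (14) by at most

$$G(1+2\kappa s)e^{2\kappa s-\ell/4}\|z\|_\infty\le Ge^{-J/5}\|z\|_\infty. \tag{15}$$

Up to Eq. (20), all quantities refer to these truncated processes. Put

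$$S(t)=e^{(B_0+\langle B\rangle)t},\qquad W_j=W(s_j,s_{j-1}),\qquad Y_j=W_j-S(\lambda).$$

Each $Y_j$ preserves zero mean and has norm at most $2e^{2\kappa\lambda}$ on $L^\infty$. We have the telescoping identity

$$W_n\cdots W_1=Y_n\cdots Y_1+\sum_{j=1}^nW_n\cdots W_{j+1}\,S(\lambda)\,Y_{j-1}\cdots Y_1. \tag{16}$$

In each term of the sum one block is deterministic, so mixing can be used across it. The vector $z_j=S(\lambda)Y_{j-1}\cdots Y_1z$ has zero mean and is $\mathcal F_{\le s_{j-1}}$-measurable. For a fixed unit vector $v$,

$$v^*\langle g(s)W(s,s_j)z_j\rangle=\langle k(s_j)^*z_j\rangle,$$

where $k$ solves the adjoint equation $\dot k=-B_0^*k-B^*Qk$ with $k(s)=g(s)^*v$. The vector $k(s_j)$ is $\mathcal F_{\ge s_j-\ell/2}$-measurable and is bounded by $Ge^{2\kappa(s-s_j)}$. The two time ranges are at least $\ell/2$ apart, and $a(\ell/2)\le e^{-J/2}$ by concavity. By (5), the whole sum in (16) contributes at most

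$$16mn\,2^ne^{2\kappa s-J/2}G\|z\|_\infty\le Ge^{-J/5}\|z\|_\infty. \tag{17}$$

It remains to bound $Y_n\cdots Y_1z$. On block $j$, a solution with zero-mean initial value $z'$ satisfies $\dot z=(B_0+B)z-c(t)$. Here $c=\langle Bz\rangle$ is deterministic and $|c|\le\kappa e^{2\kappa\lambda}\langle|z'|\rangle$. We solve this equation with $U$ and apply $Q$, which annihilates deterministic vectors:

$$Y_jz'=Q\big[(U(s_j,s_{j-1})-S(\lambda))z'\big]-\int_{s_{j-1}}^{s_j}Q\big[U(s_j,r)-S(s_j-r)\big]c(r)\,dr .$$

Define

$$e_j(r)=\|U(s_j,r)-S(s_j-r)\|,\qquad X_j=e_j(s_{j-1})+\kappa e^{2\kappa\lambda}\int_{s_{j-1}}^{s_j}e_j(r)\,dr.$$

Then, pointwise,

$$|Y_jz'|\le(1+E)X_j(1+E)|z'|. \tag{18}$$

The variable $X_j$ depends only on the noise in $[s_{j-1}-\ell/2,s_j]$, and $X_j\le M:=2e^{4\kappa\lambda}$.

Although $\kappa\lambda$ need not be small, $X_j$ is small in mean square. To see this, fix $r$ and let $r\le t\le s_j$. Put

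$$\tilde U(t)=S(r-t)U(t,r),\qquad V(t)=S(r-t)\tilde B(t)S(t-r),\qquad I(t)=\int_r^tV(t')\,dt'.$$

Then $d\tilde U/dt=V\tilde U$, with $\|\tilde U\|\le e^{2\kappa\lambda}$ and $\|V\|\le2\kappa e^{2\kappa\lambda}$. Integration by parts gives

$$\tilde U(t)-1=I(t)\tilde U(t)-\int_r^tIV\tilde U\,dt'.$$

By (10), $\|I(t)\|_2\le C\kappa\sqrt\lambda\,e^{2\kappa\lambda}$. It follows that $\|e_j(r)\|_2\le C\kappa\sqrt\lambda\,e^{9\kappa\lambda}$. Since $\kappa\lambda\le2\varepsilon L$,

$$\|X_j\|_2\le C\kappa\sqrt\lambda\,e^{12\kappa\lambda}\le\eta:=\kappa^{1/4}. \tag{19}$$

Iterating (18) bounds $\langle|Y_n\cdots Y_1z|\rangle$ by $\|z\|_\infty$ times a sum of $4^n$ terms. Each term is a product of averages $\langle\prod X_j\rangle$ over runs of consecutive indices, and these runs partition $\{1,\dots,n\}$.

We split each run into its odd and even indices, a device used by Heinrich for one-dependent sequences [15]. Within one such class the variables depend on intervals at least $\ell/2$ apart. For a class with $p$ members, repeated use of (5) gives

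$$\Big\langle\prod X_j^2\Big\rangle\le\eta^{2p}+4ne^{-J/2}M^{2p}.$$

The $L^2$ norm of $\prod X_j$ is therefore at most $\eta^p+\theta M^p$, where $\theta=2\sqrt n\,e^{-J/4}\le1$. By the Cauchy–Schwarz inequality, each of the $4^n$ terms is bounded by a product of at most $n$ such factors, with exponents $p$ summing to $n$. This product is at most $\eta^n+2^n\theta M^n$. Since $4\eta\le\kappa^{1/5}$,

$$\langle|Y_n\cdots Y_1z|\rangle\le\big[(4\eta)^n+16^n\theta e^{4\kappa s}\big]\|z\|_\infty\le\big[e^{-J/10}+e^{-J/5}\big]\|z\|_\infty. \tag{20}$$

By (15), (17) and (20), the left side of (14) is at most $4Ge^{-J/10}\|f\|_\infty$. Write $v^*\langle gWQf\rangle=\langle q^*f\rangle$ with $q$ an $\mathcal F_{\le0}$-measurable vector. We have just shown that $\|q\|_1\le4Ge^{-J/10}$. The $L^1$ bound on $W$ gives $\|q\|_\infty\le2Ge^{2\varepsilon J}$. Hence

$$\|q\|_2\le(\|q\|_1\|q\|_\infty)^{1/2}\le Ge^{-J/25},$$

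which proves (14). In particular, on $[0,T]$,

$$\|\Sigma_g(s)\|\le G\kappa\chi(s),\qquad \chi(s)\le2\kappa^{-1/25}e^{-J(s)/25}. \tag{21}$$

*Removal of the memory.* We define the renormalized matrix $K$ by

$$K=B_0+\langle B\rangle+\int_0^T\Sigma_B(s)e^{-Ks}\,ds. \tag{22}$$

Such fixed-point equations are known for open quantum systems [16], and have been justified under the assumption of a weak, exponentially decaying kernel [17]. Here the required decay is supplied by (21).

On the ball $\|K-B_0\|\le2\kappa$ we have $\|e^{-Ks}\|\le e^{2\kappa s}\le e^{2\varepsilon J(s)}$. The integral in (22) and its Lipschitz constant in $K$ are therefore $O(\kappa^{49/25})$. So (22) has a unique solution in this ball, and iteration converges to it. Put

$$R_g=\langle g\rangle+\int_0^T\Sigma_g(s)e^{-Ks}ds,\qquad \rho_g(t)=\langle g(t)\hat x(t)\rangle-R_g\bar x(t),\qquad R=R_H.$$

Then $\|R\|\le3\sqrt\kappa$ and $\rho_B=d\bar x/dt-K\bar x$. The latter identity gives

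$$\bar x(t-s)=e^{-Ks}\bar x(t)-\int_0^se^{-K(s-\sigma)}\rho_B(t-\sigma)\,d\sigma.$$

Substitution in (13) yields, for $t\le T$,

$$\rho_g(t)=\langle g(t)W(t,0)Qf\rangle-\int_t^T\Sigma_g(s)e^{-Ks}ds\;\bar x(t)-\int_0^tds\,\Sigma_g(s)\int_0^sd\sigma\,e^{-K(s-\sigma)}\rho_B(t-\sigma).$$

Multiply by $\omega(t)=e^{J(t)/50}$. In the second term $\omega(t)|\bar x(t)|\le\omega(s)e^{\kappa s}\|f\|_2$. In the third, subadditivity gives $\omega(t)\le\omega(t-\sigma)\omega(s)$. By (7), (14) and (21),

$$\sup_{[0,T]}\omega|\rho_g|\le CG\kappa^{-1/25}\Big(\|f\|_2+\kappa\sup_{[0,T]}\omega|\rho_B|\Big).$$

For $g=B$ the last term can be absorbed on the left. Taking $g=H$ next, we obtain

$$|\rho_B(t)|+|\rho_H(t)|\le e^{-J(t)/50}\|f\|_2\qquad(0\le t\le T). \tag{23}$$

*Return to the original variables.* Let $u(0)$ be bounded and $\mathcal F_{\le0}$-measurable, and let $t_0\le s\le T$. By (11) and (12),

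$$|x(s)-U(s,s/2)x(s/2)|\le2h\,e^{\kappa s/2-s/4}|u(0)|.$$

Since $\alpha\le\sqrt{\kappa\gamma}$, we also have $|w(s)|+|A_{12}w(s)|\le Ce^{-s/4}|u(0)|$. Now apply (23) on the interval $[s/2,s]$ with $f=x(s/2)$, and use $J(s/2)\ge J(s)/2$. Together with (7) and (12) this gives

$$|\langle\dot x(s)\rangle-K\langle x(s)\rangle|+|\langle y(s)\rangle-R\langle x(s)\rangle|\le Ce^{-(1/100-\varepsilon/2)J(s)}\|u(0)\|_2\le e^{-J(s)/110}\|u(0)\|_2. \tag{24}$$

For $t>T$ we apply (24) on $[t-T,t]$, with the random initial value $u(t-T)$.

For deterministic $u(0)$ define the matrix $Z$ by $Zu(0)=e^{-KT}\langle x(T)\rangle$. Integrating (24) backwards from $T$ gives, for $t_0\le t\le T$,

$$|\langle x(t)\rangle-e^{Kt}Zu(0)|\le|u(0)|\int_t^Te^{(2\varepsilon-1/110)J(r)}dr\le Ce^{-0.006J(t)}|u(0)|.$$

At $t=t_0$, Eqs. (11) and (12) give $\langle x(t_0)\rangle=e^{B_0t_0}x(0)+O(\kappa t_0+\sqrt\kappa)|u(0)|$. Hence $Z\to(1,0)$ as $\kappa\to0$.

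Finally we expand $K$. Let $s_*=50\varphi^{-1}(50L)=\kappa^{-o(1)}$, so that $J(s_*)=50L$. For $s\le s_*$, replacing $W(s,0)$ by $e^{B_0s}$ and $e^{-Ks}$ by $e^{-B_0s}$ in (22) costs $O(\kappa^3s_*^2)$. For $s>s_*$, both the exact and the approximate integrands contribute $O(\kappa^3)$, by (14) and (10). Restoring $\tau$,

$$K=B_0+\langle B\rangle+\int_0^\infty\langle\tilde B(s)e^{B_0s}\tilde B(0)\rangle e^{-B_0s}ds+O(\kappa^{3-o(1)}/\tau). \tag{25}$$

Variation of constants in (8) gives, for each realization,

$$B(t)=A_{11}(t)+\int_0^\infty A_{12}(t)\Psi(t,t-r)A_{21}(t-r)e^{-B_0r}dr+O\big(\kappa^2/(\gamma\tau^2)\big). \tag{26}$$

We have proved the following result.

**Theorem 1.** *Assume (3) and (4). There is $\kappa_0>0$, depending only on $m$ and $\varphi$, such that the following holds for $0<\kappa\le\kappa_0$ and every deterministic $u(0)$. For all $t\ge t_0$, with $\bar t=\min(t,T)$,*

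$$\tau\Big|\frac{d}{dt}\langle x\rangle-K\langle x\rangle\Big|+|\langle y\rangle-R\langle x\rangle|\le e^{-J(\bar t)/200}\,\|u(t-\bar t)\|_2. \tag{27}$$

*For $t_0\le t\le T$,*

$$\Big|\langle u(t)\rangle-\begin{pmatrix}1\\R\end{pmatrix}e^{Kt}Zu(0)\Big|\le e^{-J(t)/200}|u(0)|. \tag{28}$$

*The constant matrix $K$ solves (22) and has the expansion (25). Moreover $\|K-B_0\|\le2\kappa/\tau$, and $R\to0$, $Z\to(1,0)$ as $\kappa\to0$.*

The constants do not depend on $d$, on $B_0$, on the size of $A_{22}$, or on $\alpha\tau$. For $\varphi(r)=r^p$ with $0<p\le1$, the exponent is $J=(Lt/\tau)^{p/(1+p)}$. For exponential mixing,

$$J(t)=\sqrt{Lt/\tau},\qquad t_0=\tau L,\qquad T=\varepsilon^2\tau L/\kappa^2,\qquad J(T)=\varepsilon L/\kappa.$$

If the system is dissipative, so that $|u(t)|\le|u(0)|$, the residual in (27) is then at most $\kappa^{\varepsilon/(200\kappa)}|u(0)|$ for all $t\ge T$.

## III. Discussion of the method and its accuracy

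First, we compare with [12]. Suppose that $B_0=0$, that $A_{22}$ is constant and that the noise is smooth. A Taylor expansion in (26) gives

$$B\simeq A_{11}-A_{12}A_{22}^{-1}A_{21}-A_{12}A_{22}^{-2}\dot A_{21}.$$

This is an adiabatic following expansion of the kind proposed in [12], but only the fast block is inverted.

The integral in (25) has no counterpart in [12], and it cannot be dropped. For the scalar equation $\dot u=(-\gamma+\alpha\xi)u$, the factor $e^{-\gamma t}$ comes out exactly. The shift of the mean decay rate is thus independent of $\gamma$. For centered noise with small $\alpha\tau$, Eq. (25) gives its leading term as $\alpha^2\int_0^\infty\langle\xi(s)\xi(0)\rangle ds$. This is generally of order $\alpha^2\tau$, whereas the formula of [12] allows only $O(\alpha^2/\gamma)$.

Second, we compare with [8]. The residual obtained there has the form $e^{-c/\kappa}$, with $\kappa$ a Kubo number. For exponential mixing, (27) gives $e^{-c\ln(1/\kappa)/\kappa}$. It does so without a Gaussian hypothesis, and with a parameter $\kappa$ that can be much smaller than the Kubo number. The two settings are not nested, since [8] treats quantum baths and has far better numerical constants.

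Third, one may ask whether a different matrix, or a few auxiliary variables, could give a smaller error. We show that they cannot. Consider

$$\dot x=\alpha\xi(t)y,\qquad \dot y=\alpha x-\gamma y,\qquad x(0)=1,\quad y(0)=0, \tag{29}$$

with $|\xi|\le1$. This is the damped oscillator $\ddot y+\gamma\dot y-\alpha^2\xi y=0$, and $\kappa=2\alpha^2\tau/\gamma$. Set $\tau=1$ again. Iteration of (29) gives

$$x(t)=\sum_{p\ge0}\Big(\frac\kappa2\Big)^p\int_{0<r_1<\dots<r_p<t}\ \prod_{i=1}^p\xi(r_i)\big(1-e^{-\gamma(r_i-r_{i-1})}\big)\,dr_i,\qquad r_0=0. \tag{30}$$

We construct two noises whose averages $\langle x\rangle$ agree exactly for a long time and then separate. The construction uses parity constraints on random signs, a classical source of limited independence (see, e.g., [18]).

Fix an integer $n\ge2$ and a length $\lambda\ge2$. Give the points of a unit-rate Poisson process independent uniform labels in $\{1,\dots,n\}$. Retain the points that have no other Poisson point within distance $1/4$. Call retained points $p_1,\dots,p_n$ a *chain* if each $p_j$ has label $j$ and

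$$|p_j-p_1-(j-1)\lambda|\le1/8.$$

Distinct chains are disjoint. Indeed, two chains with a common point have first points within $1/4$ of each other, so these coincide, and then all their points coincide.

Given the labelled points, attach signs $\sigma_p=\pm1$ to the retained ones. On each chain the signs have law $2^{-n}(1+\delta\sigma_{p_1}\cdots\sigma_{p_n})$, where

$$0\le\delta\le\delta_*:=\frac{e^{-\varphi(\lambda+1)}}{5n\lambda}.$$

Different chains are independent, and all other signs are independent and fair. Any proper subset of the signs of a chain is then independent and fair. Put

$$\xi(t)=\sum_p\sigma_p\psi(t-p),$$

where $0\le\psi\le1$ is smooth, is supported in $(-1/8,1/8)$, and equals 1 on $[-1/16,1/16]$. This noise is stationary, smooth, centered and bounded by 1.

We check (4). For $r\le1$ it holds because $a(r)\le1/4$. For $r\ge1$, the past and the future of $\xi$ are determined by the signed retained points in $(-\infty,1/8)$ and in $(r-1/8,\infty)$. Their positions and labels are determined by disjoint parts of the Poisson process. Given the labelled points, their signs have density $\prod(1+\delta\sigma_{p_1}\cdots\sigma_{p_n})$ relative to fair signs, the product running over the chains contained in the union of the two half-lines.

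Deleting the factors of chains that meet both half-lines makes past and future independent, with unchanged marginals. There are at most $5n\lambda$ such factors, and each deletion costs at most $\delta$ in total variation. Thus $a(r)\le e^{-\varphi(\lambda+1)}$. For $r\ge\lambda+1$ there are no such factors, since consecutive points of a chain are at most $\lambda+1/4$ apart, and so $a(r)=0$. This proves (4).

Let $\Delta(t)$ be the difference between $\langle x(t)\rangle$ for $\delta=\delta_*$ and for $\delta=0$. Given the points, a product of signs has mean $\delta^j$ if the signs occurring an odd number of times form exactly $j$ complete chains. Otherwise its mean is zero. Every term of (30) therefore contributes a nonnegative amount to $\Delta$. Moreover,

$$\Delta(t)=0\qquad\text{for } t\le(n-1)\lambda-1/2, \tag{31}$$

because $[0,t]$ cannot then meet all the pulses of a chain.

For a lower bound, consider the unit intervals centered at $1+(j-1)\lambda$, for $j=1,\dots,n$. With probability $(8en)^{-n}$, each contains exactly one Poisson point, which lies within $1/16$ of the center and has label $j$. These points form a chain. In the term $p=n$ of (30), restrict each $r_j$ to lie within $1/16$ of the $j$-th point. Each factor $1-e^{-\gamma(r_j-r_{j-1})}$ then exceeds $1/2$, so

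$$\Delta\big((n-1)\lambda+2\big)\ge\delta_*\Big(\frac{\kappa}{700n}\Big)^n. \tag{32}$$

Now fix an integer $N\ge1$ and a time $s\in[t_0,T]$, and take $\kappa$ small in terms of $N$ and $\varphi$. With $J=J(s)$ and $\ell=\ell(s)$, choose

$$n=\lceil J/L\rceil+1,\qquad (n-1)\lambda=3s/2-2.$$

Then $\ell/2\le\lambda\le3\ell/2$ and $n\le3J/L\le3\varepsilon/\kappa$. Also $n\lambda\le3s\le3\kappa^{-3}$. It follows that $\delta_*\ge e^{-6J}$ and $(\kappa/700n)^n\ge\kappa^{3n}\ge e^{-9J}$.

Sample $\Delta$ at the times $\vartheta_i=s(1+i/4N)$, for $0\le i\le4N$. By (30)–(32),

$$\Delta(\vartheta_i)=0\quad(i<2N),\qquad \Delta(\vartheta_{2N})\ge e^{-15J},\qquad |\Delta(\vartheta_i)|\le2e^{\kappa s}\le e^J.$$

The Hankel matrix $(\Delta(\vartheta_{i+j}))_{0\le i,j\le2N}$ is triangular with respect to its antidiagonal. Its determinant has modulus at least $e^{-15(2N+1)J}$, and its norm is at most $(2N+1)e^J$. Its smallest singular value is therefore at least

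$$(2N+1)^{-2N}e^{-47NJ}.$$

A function $v^*e^{\Lambda t}z$, with $\Lambda$ an $N\times N$ matrix, has a Hankel matrix of rank at most $N$. Suppose that both averages were within $e^{-50NJ}$ of such functions on $[s,2s]$. The Hankel matrix of $\Delta$ would then be within $2(2N+1)e^{-50NJ}$ of a matrix of rank at most $2N$. For small $\kappa$ this contradicts the bound on its smallest singular value. So at least one of the two noises has the following property.

**Theorem 2.** *Let $N\ge1$, let $\gamma\tau\ge1$, and let $\kappa=2\alpha^2\tau/\gamma$ be small in terms of $N$ and $\varphi$. For each $s\in[t_0,T]$ there is a smooth, centered, stationary noise with $|\xi|\le1$, satisfying (4), for which the solution of (29) obeys*

$$\max_{s\le t\le2s}\big|\langle x(t)\rangle-v^*e^{\Lambda t}z\big|\ge e^{-50NJ(s)} \tag{33}$$

*for every $N\times N$ matrix $\Lambda$ and all $v,z\in\mathbb C^N$.*

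Since $J(2s)\le2J(s)$, the exponent in (28) is optimal up to a constant factor, including its dependence on $\ln(1/\kappa)$. The bound (33) does not improve as $\alpha/\gamma\to0$ at fixed $\kappa$. No power of $\alpha/\gamma$ alone can therefore bound the error of a closed equation.

If $\kappa$ is not small but $\alpha/\gamma$ is, we may apply Theorem 2 with a shorter correlation time, which preserves (4). The worst-case error is then bounded below by a constant depending only on $N$ and $\varphi$. Thus $\kappa\to0$ is necessary as well as sufficient for the worst-case error to vanish.

## IV. Applications

### A. Damped harmonic oscillator with fluctuating frequency

Consider the oscillator treated in [12],

$$\ddot X+\Gamma\dot X+\omega_0^2[1+\alpha\xi(t)]X=0,\qquad \Omega^2=\omega_0^2-\Gamma^2/4>0,$$

where $\xi$ is centered, $|\xi|\le1$, and (4) holds. Put $x_1=e^{\Gamma t/2}X$ and $x_2=\dot x_1/\Omega$. There is no fast block, and

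$$B_0=\begin{pmatrix}0&\Omega\\-\Omega&0\end{pmatrix},\qquad B=-\frac{\alpha\omega_0^2}{\Omega}\,\xi\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \kappa=\frac{\alpha\omega_0^2\tau}{\Omega}.$$

By Theorem 1 the mean behaves as an oscillator with constant coefficients, to the accuracy (28). Its damping constant $\Gamma-\operatorname{tr}K$ follows from (25):

$$\Gamma_{\rm eff}=\Gamma+\frac{\alpha^2\omega_0^4}{\Omega^2}\int_0^\infty\langle\xi(s)\xi(0)\rangle\sin^2(\Omega s)\,ds+O(\kappa^{3-o(1)}/\tau).$$

The correction is van Kampen's [3], here with a proved remainder for all noises in our class. For slow noise $\sin^2(\Omega s)$ averages to $1/2$, and the leading correction is nonnegative. Slow fluctuations thus increase the damping of the mean, contrary to the reduction obtained in [12].

### B. Diffusion in a random flow

Let the concentration $n(\mathbf r,t)$ obey

$$\partial_tn+\mathbf v\cdot\nabla n=D\nabla^2n,\qquad n(\mathbf r,0)=e^{i\mathbf k\cdot\mathbf r}.$$

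We take $\mathbf v$ incompressible and periodic with period $2\pi/q_0$ in each direction, with zero spatial mean and $|\mathbf v|\le v_0$. As a process in time it is stationary and right-continuous, and satisfies (4).

Write $n=e^{i\mathbf k\cdot\mathbf r-Dk^2t}u$ with $u$ periodic. Let $x$ be the cell average of $u$ and $y=u-x$, with the normalized $L^2$ norm on the cell. Denoting cell averages by a bar,

$$B_0=A_{11}=0,\qquad A_{12}y=-i\mathbf k\cdot\overline{\mathbf vy},\qquad A_{21}x=-i(\mathbf k\cdot\mathbf v)x.$$

Advection is skew-Hermitian. For $0<k\le q_0/4$, every nonzero lattice wave vector $\mathbf q$ satisfies $|\mathbf q+\mathbf k|^2-k^2\ge q_0^2/2$. Hence (3) holds with

$$\alpha=kv_0,\qquad \gamma=\tfrac12Dq_0^2,\qquad \kappa=\frac{4k^2v_0^2\tau}{Dq_0^2}.$$

Assume $\gamma\tau\ge1$ and $\kappa\le\kappa_0$. Theorem 1 applies to every Fourier–Galerkin truncation with the same constants. The truncated solutions are bounded by 1 in $L^2$, and by the standard energy estimate they converge weakly to the exact solution for each realization. The scalars $K$ and $Zu(0)$ stay bounded, so we may pass to the limit along a subsequence. Let $Z_k$ be the limit of $Zu(0)$, and note that $|e^{-Kt}|\le e^{2\varepsilon J(t)}$. The mean amplitude at wave vector $\mathbf k$ is then

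$$\langle n(\mathbf k,t)\rangle=e^{-D(\mathbf k)k^2t}\big[Z_k+O(e^{-J(t)/400})\big],\qquad D(\mathbf k)=D-K/k^2,$$

for $t_0\le t\le T$. Here $Z_k$ is close to 1, and $D(\mathbf k)$ may be complex.

This justifies, for periodic flows, a renormalized diffusion equation of the type proposed in [12]. The Péclet number $v_0/(Dq_0)$ and the Kubo number $v_0q_0\tau$ of the flow are unrestricted, provided the wavelength is long enough.

## V. Conclusion

The average of a linear system with slow mixing noise obeys a closed equation with constant coefficients when $\kappa=\tau(\alpha_1+2\alpha^2/\gamma)$ is small. For every rate $\varphi$ in (4), and for times between $t_0$ and $T$, the best accuracy attainable over the whole class of noises is $e^{-\mathrm{const}\cdot J(t)}$. The matrix (22) attains it, and no linear model of fixed dimension improves the order of the exponent.

The optimality is a worst-case statement, and particular noises can do better. We have not optimized the numerical constants, and the value of $\kappa_0$ given by the proof is very small. Power-law mixing, unbounded noise, and the sharp accuracy at times beyond $T$ are not settled here.
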